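# The Seidl conjecture fails at first order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Stra disproved the Seidl–Gori-Giorgi–Savin conjecture in multimarginal optimal transport with Coulomb cost. They exhibited a radial measure for which none of the four cyclic maps that are monotone on each shell is optimal. We give a one-page proof for the same measure, with explicit constants, using only elementary inequalities. The proof shows more: no transport plan that keeps one electron in each shell is optimal. It extends to any number $N\ge3$ of electrons in any dimension $d\ge2$.

## 1. Introduction

### The problem

Fix $d\ge 2$. For $v_1,v_2,v_3\in\mathbb R^d$ and $r_1,r_2,r_3>0$, put
$$
C(v)=\sum_{i<j}\frac1{|v_i-v_j|},\qquad c(r_1,r_2,r_3)=\min\{C(v): |v_i|=r_i\}.
$$
The function $c$ is symmetric, continuous and homogeneous of degree $-1$. For spherically symmetric densities, optimal transport with cost $C$ reduces to the following problem for the radii [P].

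Let $\rho$ be a non-atomic probability measure on $(0,\infty)$. A *plan* is a random triple $(r_1,r_2,r_3)$ in which each $r_i$ has law $\rho$. Its *cost* is $\mathbb E\,c(r_1,r_2,r_3)$. A Borel map $T$ is *admissible* if $T_\sharp\rho=\rho$ and $T^3=\mathrm{Id}$ almost everywhere. It defines the plan $(r,Tr,T^2r)$, where $r$ has law $\rho$. The cyclic Monge problem is to minimize the cost among admissible maps.

Cut $(0,\infty)$ into three consecutive intervals of mass $1/3$, called *shells*. Four admissible maps send each shell monotonically onto the next, cyclically. They are named $III$, $IDD$, $DID$ and $DDI$, according to whether they increase or decrease on each shell. Seidl, Gori-Giorgi and Savin [SGS] conjectured that $DDI$ is always optimal.

### Previous results

The main theorem of Colombo and Stra [CS] states that there exist $M,\varepsilon>0$ such that none of the four maps is optimal for
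$$
\rho_{M,\varepsilon}=\Big(\frac1{6\varepsilon}\mathbf 1_{[1,1+5\varepsilon]}+\frac16\mathbf 1_{[M,M+1]}\Big)\,dr .
$$
They exclude $DDI$ by expanding $c$ to third order at $(1,1,1)$, applying the implicit function theorem to the optimal angles. To exclude the other three maps, they count the critical points of $C$ on the torus of angles, deduce that certain minimizers are collinear, and invoke the one-dimensional theory of [CDD].

Seidl, Di Marino, Gerolin, Nenna, Giesbertz and Gori-Giorgi [S+] showed that a second-order expansion of $c$ suffices to refute $DDI$ on a thin uniform annulus; see also [DGN]. Bindini, De Pascale and Kausamo [BDK] found the exact condition for collinear minimizers, again by classifying critical points. They used it to construct smooth densities for which all four maps fail. A recent preprint [O] gives a density on $\mathbb R^3$ with no optimal Monge solution, but that density is not spherically symmetric.

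### What is new

Split $\rho_{M,\varepsilon}$ into six blocks of mass $1/6$:
$$
B_k=[1+k\varepsilon,\,1+(k+1)\varepsilon)\quad(0\le k\le4),\qquad B_5=[M,M+1).
$$
Up to null sets, the shells are $B_0\cup B_1$, $B_2\cup B_3$ and $B_4\cup B_5$. Let $S$ act by increasing affine bijections
$$
B_0\to B_1\to B_5\to B_0,\qquad B_2\to B_3\to B_4\to B_2,
$$
and as the identity elsewhere. Since the density is constant on each block, $S$ is admissible.

A *shell plan* is a plan that almost surely has exactly one radius in each shell. All four maps above define shell plans, but $S$ does not.

**Theorem 1.** *Let $0<\varepsilon\le 1/1000$ and $M\ge 40/\varepsilon$. For the measure $\rho_{M,\varepsilon}$, every shell plan costs at least $\varepsilon/30$ more than the admissible map $S$. In particular, none of $III$, $IDD$, $DID$, $DDI$ is optimal in the cyclic Monge problem.*

The idea is as follows. Moving a charge outward from the unit sphere saves energy at rate $1/\sqrt3$ if it belongs to an equilateral triple. It saves energy only at rate $1/4$ if it belongs to an antipodal pair and the third charge is far away. So the far charge should be grouped with the *smallest* radii. A shell plan cannot do this, because one partner of the far charge must come from the second shell.

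The proof, in Section 2, treats the four maps at once. It needs no information about optimal angles, no second or third derivative of $c$, and no theorem of optimal transport. The measure and the two test configurations come from [CS]. To my knowledge, the first-order argument and the failure of all shell plans are new. Section 3 extends both to every $N\ge3$.

The paper [CS] also proves two companion statements about $c$-monotonicity of $DDI$. Theorem 1 does not depend on them, but the appendix gives short proofs of both.

## 2. Proof of Theorem 1

Put $\delta=5\varepsilon$. Call a radius *near* if it lies in $[1,1+\delta]$, and *far* if it is at least $M$. For a triple of near and far radii, at most one of them far, define
$$
H=\sum_{r_i\text{ near}}(r_i-1),\qquad
L=\begin{cases}\sqrt3-H/\sqrt3&\text{if no radius is far},\\[2pt] 1/2-H/4&\text{if one radius is far}.\end{cases}
$$

**Lemma 2.** *For every such triple, $\;L-\delta^2\le c\le L+2\delta^2+2/M$.*

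*Proof.* Suppose first that $r_i=1+h_i$ with $0\le h_i\le\delta$ for all $i$. The convex function $t^{-1/2}$ lies above its tangent $(9-t)/(6\sqrt3)$ at $t=3$. Every configuration with these radii satisfies
$$
\sum_{i<j}|v_i-v_j|^2=3\sum_i r_i^2-\Big|\sum_i v_i\Big|^2\le3\sum_i r_i^2 .
$$
Hence
$$
c\ \ge\ \frac{27-3\sum_i r_i^2}{6\sqrt3}=\frac1{\sqrt3}\sum_i\Big(1-h_i-\frac{h_i^2}2\Big)\ \ge\ L-\delta^2 .
$$
For the upper bound, place the charges at mutual angles $2\pi/3$. Then $|v_i-v_j|^2=r_i^2+r_ir_j+r_j^2\ge3r_ir_j$, so
$$
c\le\frac1{\sqrt3}\sum_{i<j}\frac1{\sqrt{r_ir_j}}\le\frac1{\sqrt3}\sum_i\frac1{r_i}\le\frac1{\sqrt3}\sum_i(1-h_i+h_i^2)\le L+2\delta^2 .
$$

Now suppose that $r_3$ is far. We always have $|v_1-v_2|\le r_1+r_2=2+H$, which gives a lower bound. For an upper bound, take $v_1,v_2$ in opposite directions and $v_3$ perpendicular to them. This gives
$$
L\le\frac1{2+H}\le c\le\frac1{2+H}+\frac2M\le L+\frac{H^2}8+\frac2M .
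$$
Since $H\le2\delta$, the lemma follows. ∎

*Proof of Theorem 1.* Consider any plan that almost surely has at most one far radius. This includes $S$ and all shell plans. Let $F$ be the event that some radius is far. The marginals alone determine
$$
\mathbb P(F)=3\rho(B_5)=\frac12\qquad\text{and}\qquad \mathbb E H=3\int_{[1,1+\delta]}(r-1)\,d\rho .
$$
Set $\kappa=1/\sqrt3-1/4>0.32$. Since $L=\sqrt3-H/\sqrt3+\mathbf 1_F\,(1/2-\sqrt3+\kappa H)$, we get
$$
\mathbb EL=K+\frac\kappa2\,\mathbb E[H\mid F],\tag{1}
$$
where $K$ does not depend on the plan.

For $S$, given $F$, the two near radii are uniform on $B_0$ and on $B_1$. Thus
$$
\mathbb E[H\mid F]=\frac\varepsilon2+\frac{3\varepsilon}2=2\varepsilon .\tag{2}
$$

For a shell plan, let $X\ge1$ and $Y\ge1+2\varepsilon$ be the radii in the first and second shells. For a Borel set $A\subset B_0\cup B_1$ we have $\mathbb P(X\in A)=3\rho(A)=|A|/(2\varepsilon)$, and similarly for $Y$. Conditioning on $F$ at most doubles probabilities, so $X$ and $Y$ have conditional densities at most $1/\varepsilon$.

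A random variable $Z\ge a$ with density at most $1/\varepsilon$ satisfies $\mathbb P(Z>a+t)\ge1-t/\varepsilon$ for $t\ge0$, so its mean is at least $a+\varepsilon/2$. On $F$ we have $H=(X-1)+(Y-1)$. Therefore
$$
\mathbb E[H\mid F]\ge\frac\varepsilon2+\frac{5\varepsilon}2=3\varepsilon .\tag{3}
$$

By (1)–(3) and Lemma 2, the cost of the shell plan exceeds that of $S$ by at least
$$
\frac{\kappa\varepsilon}2-75\varepsilon^2-\frac2M\ \ge\ (0.16-0.075-0.05)\,\varepsilon\ >\ \frac\varepsilon{30}. \qquad∎
$$

## 3. Any number of electrons

The definitions extend directly to $N$ electrons. There are $N$ shells of mass $1/N$, and admissible maps satisfy $T^N=\mathrm{Id}$. Colombo and Stra remark that similar examples can be given for any $N$, and they sketch a computer-algebra verification for $N=4$ on a uniform annulus. We use a different measure, which works for all $N$.

**Corollary 3.** *Let $N\ge3$, $d\ge2$, $0<\varepsilon\le1/1000$ and $M\ge5N^3/\varepsilon$. For*
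$$
\rho=\Big(\frac1{2N\varepsilon}\mathbf 1_{[1,1+5\varepsilon]}+\frac{2N-5}{2N}\mathbf 1_{[M,M+1]}\Big)dr,
$$
*some admissible map costs at least $\varepsilon/30$ less than every shell plan.*

*Proof.* Keep $B_0,\dots,B_4$, and cut $[M,M+1)$ into $2N-5$ equal far blocks. All blocks have mass $1/(2N)$. Let $S$ permute them by increasing affine maps in two cycles of length $N$. One cycle consists of $B_0,B_1$ and $N-2$ far blocks. The other consists of $B_2,B_3,B_4$ and the remaining $N-3$ far blocks.

Both $S$ and every shell plan have either three or two near radii. Define $L$ by the same two formulas in these two cases. The lower bound of Lemma 2 still holds, because we may drop all interactions involving far charges.

For the upper bound, place the near charges in a plane as before. Insert the far charges one at a time in that plane, each bisecting the largest remaining angular gap. Each pair involving a far charge then subtends an angle at least $\pi/N$, so its distance is at least $M\sin(\pi/N)\ge2M/N$. There are fewer than $N^2/2$ pairs. Hence Lemma 2 holds with $2/M$ replaced by $N^3/(4M)\le0.05\,\varepsilon$.

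Let $F$ be the event that exactly two radii are near. The expected number of near radii is $5/2$, so $\mathbb P(F)=1/2$. In a shell plan, $X$ and $Y$ again have density $1/(2\varepsilon)$. Thus (1)–(3) and the final estimate are unchanged. ∎

## Appendix. The two companion statements of Colombo and Stra

A map is *$c$-monotone* if exchanging coordinates between two points in the support of its plan never lowers the sum of their costs. For triples it suffices to exchange one coordinate, since exchanging the other two produces the same pair. The following statements are due to [CS], apart from the explicit value of $M$.

**Proposition A.** *For all sufficiently small $\varepsilon>0$, the $DDI$ map of the uniform probability measure on $[1,1+12\varepsilon]$ is neither $c$-monotone nor optimal.*

**Proposition B.** *Let $M\ge1024$, and let $\rho$ be non-atomic with $\rho([1,2])=\rho([3,4])=\rho([M,\infty))=1/3$. Then $DDI$ is $c$-monotone.*

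In both proofs, one inequality replaces the analysis of optimal angles. Suppose that the $v_i$ are distinct and $|v_i'|=|v_i|$ for all $i$. The tangent lines of $t^{-1/2}$ at $t=|v_i-v_j|^2$ give
$$
C(v')-C(v)\ \ge\ \sum_{i<j}\frac{v_i'\cdot v_j'-v_i\cdot v_j}{|v_i-v_j|^3}.\tag{4}
$$

### Proof of Proposition A

Write $\langle\cdot\rangle$ for the average over $k=1,2,3$. Put $m=\langle r_k\rangle$ and $\mu_p=\langle(r_k-m)^p\rangle$. We claim that, as $r\to(1,1,1)$,
$$
\frac{c(r)}{\sqrt3}=\frac1m+\frac{\mu_2}{10\,m^3}+\frac{23\,\mu_3}{125\,m^4}+O\big(\max_k|r_k-1|^4\big).\tag{5}
$$

Let $w_k$ be the cube of the length of the side opposite $v_k$. The right side of (4) equals $(|\sum w_kv_k'|^2-|\sum w_kv_k|^2)/(2w_1w_2w_3)$. Hence, for $r_k=|v_k|$,
$$
0\le C(v)-c(r)\le\frac{|\sum w_kv_k|^2}{2w_1w_2w_3}.\tag{6}
$$

Let $\omega=e^{2\pi i/3}$. For small $z\in\mathbb C$, write $z_k=\omega^kz=x_k+iy_k$, and choose the planar configuration
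$$
v_k=\omega^k+2z\omega^{2k}+3\bar z=\omega^k(1+5x_k-iy_k).
$$
The side opposite $v_k$ has length $\sqrt3\,|1-2z_k|$, so $w_k=3\sqrt3(1-6x_k)+O(|z|^2)$. Since $\sum v_k=9\bar z$ and $\sum x_k\omega^k=\frac32\bar z$, we obtain $\sum w_kv_k=O(|z|^2)$. By (6), $c(r)=C(v)+O(|z|^4)$.

Put $n=|z|^2$ and $\tau=\operatorname{Re}z^3$, and let $\equiv$ denote equality up to $O(|z|^4)$. Averaging over $k$ removes every monomial $z_k^a\bar z_k^{\,b}$ for which $3\nmid a-b$. The binomial series for $(1-2z_k)^{-1/2}$ therefore gives
$$
\frac{c(r)}{\sqrt3}\equiv\Big\langle\big|1+z_k+\tfrac32z_k^2+\tfrac52z_k^3\big|^2\Big\rangle\equiv1+n+5\tau .
$$
On the other hand, $r_k\equiv1+5x_k+\frac12y_k^2-\frac52x_ky_k^2$, and
$$
\langle x_k\rangle=0,\qquad\langle x_k^2\rangle=\langle y_k^2\rangle=\frac n2,\qquad\langle x_k^3\rangle=-\langle x_ky_k^2\rangle=\frac\tau4 .
$$
It follows that
$$
m\equiv1+\frac n4+\frac{5\tau}8,\qquad\mu_2\equiv\frac{25n}2-\frac{5\tau}4,\qquad\mu_3\equiv\frac{125\tau}4 .
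$$
So the three explicit terms of (5) also sum to $1+n+5\tau+O(|z|^4)$. These terms, like $c$, are homogeneous of degree $-1$. Finally, the map $(s,z)\mapsto(s|v_k|)_k$ has the invertible differential $(ds+5\,dx_k)_k$ at $(1,0)$. It is thus a local diffeomorphism onto a neighbourhood of $(1,1,1)$, and (5) follows.

Now use the coordinate $(r-1)/\varepsilon\in[0,12]$. The orbits of the $DDI$ map $T$ are $(t,8-t,8+t)$ for $0<t<4$. Take $t=0.5$ and $t=3.5$, and exchange the last entries.

| | triple | $(m-1)/\varepsilon$ | $\mu_2/\varepsilon^2$ | $\mu_3/\varepsilon^3$ |
|---|---|---|---|---|
| before | $(0.5,\,7.5,\,8.5)$ | $5.5$ | $38/3$ | $-30$ |
| before | $(3.5,\,4.5,\,11.5)$ | $6.5$ | $38/3$ | $30$ |
| after | $(3.5,\,4.5,\,8.5)$ | $5.5$ | $14/3$ | $6$ |
| after | $(0.5,\,7.5,\,11.5)$ | $6.5$ | $62/3$ | $-30$ |

By (5), the change in the total cost, divided by $\sqrt3$, is
$$
\frac{8\varepsilon^2}{10}\big[(1+6.5\varepsilon)^{-3}-(1+5.5\varepsilon)^{-3}\big]-\frac{23}{125}\,24\varepsilon^3+O(\varepsilon^4)
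=-24\Big(\frac1{10}+\frac{23}{125}\Big)\varepsilon^3+O(\varepsilon^4).
$$
This is negative for small $\varepsilon$, so $T$ is not $c$-monotone.

Let $\varphi$ swap, by translation, two short intervals of equal length centred at $8.5$ and $11.5$, and fix all other points. The map $\varphi T\varphi$ is admissible. It performs the same exchange on nearby orbits and leaves the others unchanged. By continuity of $c$, it costs less than $T$ when the intervals are short enough. ∎

### Proof of Proposition B

We first reprove the sufficiency of the collinearity criterion of [BDK]. Suppose that $x,y,R>0$ satisfy
$$
R(x+y)^3+x(y+R)^3\le y(R-x)^3.\tag{7}
$$
We claim that
$$
c(x,y,R)=\frac1{x+y}+\frac1{y+R}+\frac1{R-x}.\tag{8}
$$
Condition (7) says that $\alpha+\beta\le\gamma$, where
$$
\alpha=\frac{(x+y)^3}{xy},\qquad\beta=\frac{(y+R)^3}{yR},\qquad\gamma=\frac{(R-x)^3}{xR}.
$$
For unit vectors $e,u_1,u_2,u_3$, apply (4) to $v=(xe,-ye,Re)$ and $v'=(xu_1,-yu_2,Ru_3)$. This gives
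$$
2\big(C(v')-C(v)\big)\ge\frac{|u_1-u_2|^2}\alpha+\frac{|u_2-u_3|^2}\beta-\frac{|u_1-u_3|^2}\gamma .
$$
By the Cauchy–Schwarz and triangle inequalities, the first two terms sum to at least $|u_1-u_3|^2/(\alpha+\beta)$. So $v$ is a minimizer, which proves (8).

On $[1,2]\times[3,4]\times[M,\infty)$, the left side of (7) is at most $2.1R^3$ and the right side is at least $2.9R^3$. Thus (8) holds throughout this box.

Up to cyclic shifts, any two points in the support of the $DDI$ plan are triples $(x,y,R)$ and $(x',y',R')$ in this box, labelled so that $x\le x'$, $y\ge y'$ and $R\le R'$. Put $P=\frac1{x+y}+\frac1{x'+y'}$. By the perpendicular configuration in Lemma 2, their total cost is at most $P+4/M\le P+1/256$. There are three kinds of exchange.

*Two radii from the same shell.* Each term of (8) has the form $1/(a+b)$, where $(a,b)$ is $(x,y)$, $(y,R)$ or $(-x,R)$. In each case $a$ and $b$ move in opposite directions from the first triple to the second. By convexity of $1/t$, the exchange cannot lower the sum of the two values of that term.

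*A first-shell radius and a second-shell radius.* The new total cost is at least $\frac1{x+x'}+\frac1{y+y'}$. Since $y-x'\ge1$, $y'-x\ge1$ and $y+y'\le8$,
$$
\frac1{x+x'}+\frac1{y+y'}-P=\int_0^{y-x'}\!\!\int_0^{y'-x}\frac{2\,ds\,dt}{(x+x'+s+t)^3}\ge\frac2{8^3}=\frac1{256}.
$$

*A third-shell radius and a radius from another shell.* After interchanging the roles of the two triples if necessary, one new triple is $(x,y,w)$ with $w\le4$. Its cost alone is at least $\frac1{x+y}+\frac16+\frac18\ge P+\frac1{24}$, because $x'+y'\ge4$.

In no case does the total cost decrease. ∎
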